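\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Ch}{Ch}
\def\vP{\vec{P}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\fF{\mathfrak{F}}
\def\fH{\mathfrak{H}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\tK{\tilde{K}}

\title{Locality of stable components of directed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stable component systems, introduced by Ziemia\'nski, cut a directed space into pieces along which the spaces of directed paths do not change. Their definition involves all path spaces at once, and it excludes loops. We prove that, for pre-cubical sets and homology equivalences, stability is a local condition: it can be read off from the cubes that start at each single vertex. As a consequence, the coarsest future and past systems, and in bounded dimension the coarsest total system, can be found in polynomial time, without computing any path space. We also show that a finite pre-cubical set with loops and with marked states has coarsest systems on its length covering. They are finite up to deck transformations and obey the same complexity bounds. The choice of homology is essential: the future system based on path components is PSPACE-complete from dimension $2$ on, and the one based on homotopy types is uncomputable from dimension $3$ on.
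\end{abstract}

\maketitle

\section{Introduction}

A concurrent program can be modeled by a pre-cubical set $K$. The realization $|K|$ is a directed space \cite{Gr}, and its directed paths are the executions of the program. Component categories \cite{FGHR,GH} were invented to make this model small. One cuts $|K|$ into pieces inside which nothing happens to the spaces of executions, and keeps one state from each piece. In \cite{Z}, Ziemia\'nski found a version of this idea that gives a finite and canonical answer for every finite $K$ with no loops: the coarsest stable future, past or total component system. It depends on a class $\fF$ of maps regarded as equivalences. The main choices are the class $\fF_0$ of $\pi_0$--bijections, the class $\fH_R$ of homology equivalences with coefficients in $R$, and the class $\fF_\infty$ of weak homotopy equivalences.

Two obstacles stand between this construction and its intended use. The first is that programs have loops; extending the theory to that case is an open problem posed in \cite{Z}. The second is computation. The coarsest system comes from an existence argument, and stability is a condition on the path spaces between all pairs of components. These spaces may have exponentially large homology, and it is PSPACE-complete to decide whether two paths can be deformed into each other (this is Bonsma's theorem \cite{Bo}, read in dimension $2$). So it seems that the model can be simplified only after the hard problems about it have been solved.

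In this paper we show that, for homology, this is not so. Suppose that the states later than a vertex $v$ are already divided into components. Label every cube that starts at $v$ by the component of its final vertex. These cubes are the simplices of the future link of $v$. Take the chain complex of the link and delete from the differential all faces that change the label. We prove (Theorem \ref{t:Local}, Proposition \ref{p:OneVertex}) that
\begin{quote}
\emph{the vertex $v$ can join an existing future $\fH_R$--component if and only if the resulting complex has the homology of a point.}
\end{quote}
For example, if $v$ is the initial vertex of one square and of its two edges only, the condition says that the square has the same label as one of the edges. No path space occurs in this test. Our main results are the following.

\begin{itemize}
\item The coarsest future and past $\fH_R$--component systems of a finite pre-cubical set with no loops can be computed in polynomial time, and in linear time if boundedly many cubes meet at a vertex. The coarsest total system can be computed in time polynomial in the size of the subdivision of $K$ (Theorem \ref{t:Algorithm}).
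\item Let $K$ be any finite pre-cubical set, with marked states that can be reached from everywhere, such as the accepting states of a trim automaton. For every $\fF$, the length covering of $K$ has a coarsest future system compatible with the marking. It is periodic, and for $\fH_R$ it can be computed in polynomial time. The same holds in the past and total versions (Theorem \ref{t:Loops}). We obtain a component category with finitely many objects, which is an invariant of the marked d-space (Corollary \ref{c:Least}). This carries out the program for loops proposed in \cite{Z}. Some marking is necessary (Remark \ref{r:Marks}).
\item For the three main classes, the complexity of deciding whether two vertices lie in the same coarsest future component is as follows (Theorems \ref{t:Algorithm} and \ref{t:Other}).
\end{itemize}
\begin{center}
\begin{tabular}{c|ccc}
dimension of $K$ & $\fF_0$ & $\fH_R$ & $\fF_\infty$\\ \hline
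$\leq 1$ & polynomial & polynomial & polynomial\\
$2$ & PSPACE-complete & polynomial & polynomial\\
$\geq 3$ & PSPACE-complete & polynomial & undecidable
\end{tabular}
\end{center}
\medskip
Thus, keeping track of all homology groups is easier than keeping track of $H_0$ alone, unless $\mathrm{P}=\mathrm{PSPACE}$. In the last section we also answer the functoriality question of \cite{Z} in the negative.

Links were used to study directed path spaces in \cite{RZ,BBE,RConn}. There, conditions on unlabeled links imply that path spaces are contractible or highly connected. Local rules that shrink a model while preserving some of its path spaces or path categories appear in \cite{Ka,BBE2,Ja}; the search for polynomial time algorithms of this kind is the motivation of \cite{BBE2}. The labels are what turns such sufficient conditions into a necessary and sufficient one, and so allows us to find the optimal decomposition. The proof is modeled on the Nakayama lemma for complexes of projective modules. Our reflective sets are a higher version of the future retracts of Grandis \cite{Gr2} and Bubenik \cite{Bu}, and removing vertices one at a time goes back to Stong \cite{St}. In undirected topology, Nanda \cite{Na} computes canonical stratifications from local cohomology; there, the notion being computed is local by definition. For spaces with loops, Raussen \cite{RPair} defined components of a different kind, which partition pairs of points.

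\section{Preliminaries}

\subsection*{Stable component systems}
We recall the definitions of \cite{Z}. For points $x,y$ of a d-space $X$, let $\vP(x,y)$ be the space of d-paths from $x$ to $y$. We write $x\leq y$, and say that $y$ is \emph{above} $x$, if this space is not empty. If $X$ has no loops, i.e., no non-constant closed d-paths, then $\leq$ is a partial order. Two d-paths $\alpha,\beta$ induce the map
\[
\vP(\alpha,\beta):\vP(\alpha(1),\beta(0))\ni\omega\mapsto \alpha*\omega*\beta\in\vP(\alpha(0),\beta(1)).
\]
A point in place of $\alpha$ or $\beta$ stands for a constant path. Homotopies of d-paths fix the endpoints.

Fix an equivalence system $\fF$ \cite[Definition 2.6]{Z}. We only need to know that $\fF_\infty\subseteq\fF\subseteq\fF_0$, that $\fF$ is invariant under homotopy, and that it has the 2--out--of--3 property. A d-path $\alpha$ is \emph{a $y$--equivalence} if $\vP(\alpha,y)\in\fF$. It is \emph{an $S$--equivalence} if it is a $y$--equivalence for all $y\in S$.

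Assume that $X$ has no loops. A subset is \emph{d-convex} if it contains every d-path between its points. It is \emph{future connected} if any two of its points are joined inside it to a common third point. A point $y$ of a future connected set $B$ \emph{stabilizes} $\alpha$ in $B$ if $\vP(\alpha,\beta)\in\fF$ for every d-path $\beta$ in $B_{\geq y}$. \emph{A stable future component system} is a partition of $X$ into d-convex future connected sets such that:
\begin{itemize}
\item every d-path lying in one component has a stabilizing point in each component,
\item $\vP(x,y)$ is $\fF$--contractible if $y$ stabilizes $x$ in the component of $x$.
\end{itemize}
If $B$ has a final point $y$, then $\alpha$ has a stabilizing point in $B$ if and only if it is a $y$--equivalence.

Past systems are future systems on the opposite d-space. \emph{A total system} is both a future and a past system such that, for all components $A,B$, there are $a\in A$ and $b\in B$ with $b$ future stabilizing $a$ in $B$ and $a$ past stabilizing $b$ in $A$. A system is \emph{the coarsest} one in some class if all systems of that class, finite or not, refine it.

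\subsection*{Reflective sets}
\begin{df}
Let $W$ be a set of points of a d-space. A subset $S\subseteq W$ is \emph{reflective in $W$} if every $w\in W$ admits an $S$--equivalence $\eta_w$ from $w$ to some point $r(w)\in S$.
\end{df}

\begin{prp}\label{p:Refl}
Let $S$ be reflective in $W$, in a d-space with no loops.
\begin{enumerate}[\normalfont (a)]
\item $r(w)$ is the least element of $S$ above $w$. In particular, $r$ is monotone and fixes $S$.
\item $\vP(w,r(w))$ is $\fF$--contractible, hence path-connected.
\item If $w,w'\in W$ and $r(w)=r(w')$, then every d-path $\alpha$ from $w$ to $w'$ is an $S$--equivalence.
\end{enumerate}
\end{prp}
\begin{proof}
For $s\in S$, the spaces $\vP(w,s)$ and $\vP(r(w),s)$ are $\fF$--equivalent. This gives (a) and, for $s=r(w)$, also (b). By (b), $\alpha*\eta_{w'}$ is homotopic to $\eta_w$, so (c) follows from the 2--out--of--3 property.
\end{proof}

\subsection*{Pre-cubical sets}
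Let $K$ be a pre-cubical set with face maps $d^\varepsilon_i$. The initial and the final vertex of a cube $c$ are denoted by $d^0(c)$ and $d^1(c)$. Every point of $|K|$ is uniquely of the form $[c;t_1,\dots,t_n]$ with $0<t_i<1$, and we call the $t_i$ its \emph{coordinates}. Let $U_c$ be the set of such points for a fixed $c$, and let $V^+_v=\bigcup_{d^1(c)=v}U_c$. We use two facts from \cite[Theorem 5.4 and Proposition 5.6]{Z}, valid if $K$ has no loops.
\begin{itemize}
\item[(Z1)] Both $\{U_c\}$ and $\{V^+_v\}$ are stable future systems, for every $\fF$.
\item[(Z2)] Let $\alpha$ be a d-path in $U_c$ and $\beta$ a d-path in $U_d$. If no coordinate of $\alpha(1)$ exceeds a coordinate of $\beta(0)$, then $\vP(\alpha,\beta)$ is a homotopy equivalence.
\end{itemize}

\emph{The subdivision} $\sd K$ is obtained by cutting each $n$--cube into $2^n$ cubes. Its vertices are the centers of the cubes of $K$, and $|\sd K|=|K|$ as d-spaces. It has at most $3^{\dim K}$ times as many cubes as $K$.

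We say that $K$ is \emph{interval-finite} if it has no loops and only finitely many cubes lie between any two vertices. For $Z\subseteq K[0]$, let $K_Z$ be the pre-cubical subset of the cubes whose final vertex is below some element of $Z$. Path spaces between its vertices are the same as in $K$.

\subsection*{Cube chains}
\emph{A cube chain} from a vertex $u$ to a vertex $t$ is a sequence $(c_1,\dots,c_l)$ of cubes of positive dimension with $d^0(c_1)=u$, $d^1(c_i)=d^0(c_{i+1})$ and $d^1(c_l)=t$. We allow $l=0$ if $u=t$. An ordered partition of the coordinates of a cube determines a chain of its faces. Cube chains form a category $\Ch(u,t)$, in which a morphism into $(c_1,\dots,c_l)$ is a choice of such a partition for each $c_i$; its source is the resulting finer chain. Let $N(u,t)$ be the realization of the nerve of $\Ch(u,t)$. Concatenation gives maps $N(u,w)\times N(w,t)\to N(u,t)$.

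The main theorem of \cite{Z2} states that $N(u,t)$ and $\vP(u,t)$ are connected by a zig-zag of weak homotopy equivalences, natural in the bi-pointed pre-cubical set $(K,u,t)$. In particular, $\pi_0\vP(u,t)$ is the set of edge paths modulo moves across squares.

Moreover, an edge path $\alpha$ from $u$ to $w$ is a $t$--equivalence if and only if the map $N(w,t)\to N(u,t)$ that prepends $\alpha$ belongs to $\fF$. To see this, attach to $K$ a new copy of $\alpha$ that ends at $w$, and apply naturality to the map that folds this copy onto $\alpha$.

Let $\Pi_k$ be the realization of the poset of ordered partitions of $\{1,\dots,k\}$, with finer partitions being smaller. This is the barycentric subdivision of the permutohedron, a ball of dimension $k-1$. Its boundary $\partial\Pi_k$ is spanned by the partitions with at least two blocks.

\section{The local criterion}

Fix an interval-finite pre-cubical set $M$ and a principal ideal domain $R$. In this section $\fF=\fH_R$, and homology is taken with coefficients in $R$. A space or a chain complex is \emph{point-like} if its homology is $R$, concentrated in degree $0$.

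\emph{The future link} $\Lambda(v)$ of a vertex $v$ is the $\Delta$--complex that has a $(k-1)$--simplex for each $k$--cube $c$ with $k\geq 1$ and $d^0(c)=v$. The faces of $c$ are the cubes $d^0_i(c)$.

\begin{df}
Let $S\subseteq M[0]$, and assume that above every vertex $w>v$ there is a least element $r(w)$ of $S$. \emph{The label} of a simplex $c\in\Lambda(v)$ is $r(d^1(c))$. Labels do not increase when passing to faces. Let $C(v;s)$ be the chain complex of the simplices with labels $\leq s$ relative to those with labels $<s$. \emph{The labeled link complex} of $v$ is
\[
C(v)=\bigoplus_{s\in S}C(v;s).
\]
\end{df}

\begin{thm}\label{t:Local}
Let $S\subseteq M[0]$, and assume that above every vertex $v$ there is a least element $r(v)$ of $S$. Then $S$ is reflective in $M[0]$ if and only if, for every vertex $v\notin S$, the complex $C(v;r(v))$ is point-like and $C(v;s)$ is exact for all $s\neq r(v)$.
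\end{thm}

Reflective sets will be translated into component systems in Proposition \ref{p:System}. The proof of Theorem \ref{t:Local} uses three propositions.

Fix vertices $v\neq t$. For a subcomplex $\Gamma\subseteq\Lambda(v)$, let $N_\Gamma(t)\subseteq N(v,t)$ be spanned by the chains whose first cube belongs to $\Gamma$. Taking the first cube is a functor to the category of simplices of $\Gamma$, whose nerve is the barycentric subdivision of $\Gamma$. Thus we get a map $\varphi:N_\Gamma(t)\to\Gamma$. Similarly, taking the first block defines $\varphi_k:(\Pi_k,\partial\Pi_k)\to(\Delta^{k-1},\partial\Delta^{k-1})$.

\begin{prp}\label{p:Cell}
Let $\Gamma'=\Gamma\cup\{c\}$ be obtained from $\Gamma$ by adding a $k$--cube $c$, and let $w=d^1(c)$. Then
\[
N_{\Gamma'}(t)=N_\Gamma(t)\cup_{\partial\Pi_k\times N(w,t)}\Pi_k\times N(w,t).
\]
On the attached part, $\varphi$ is the projection onto $\Pi_k$ followed by $\varphi_k$ and by the characteristic map of $c$. The map $\varphi_k$ is a homotopy equivalence of pairs.
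\end{prp}
\begin{proof}
A simplex of $N_{\Gamma'}(t)$ is a string of morphisms. It lies outside $N_\Gamma(t)$ exactly when its last chain starts with $c$. Such a string splits uniquely into a string of ordered partitions that ends with the trivial one, and a string in $\Ch(w,t)$. These pairs are precisely the simplices of $\Pi_k\times N(w,t)$ that are not in $\partial\Pi_k\times N(w,t)$. This proves the first statement, and the second is clear.

Let $\emptyset\neq A\subsetneq\{1,\dots,k\}$. Consider the poset of non-trivial partitions whose first block $B$ contains $A$. The monotone map $(B,\dots)\mapsto(A,B\setminus A,\dots)$, with $B\setminus A$ omitted if empty, is below the identity. It retracts this poset onto the poset of partitions with first block $A$, which has a greatest element. By Quillen's Theorem A, $\varphi_k$ is an equivalence on the boundaries. Both total spaces are contractible.
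\end{proof}

In the next two propositions, only finitely many cubes lie above $v$, and $S$ is reflective in the set of vertices $w>v$. We take all the $\eta_w$ to be edge paths.

\begin{prp}\label{p:Layer}
Let $\Gamma\subseteq\Gamma'$ be subcomplexes of $\Lambda(v)$ such that all simplices of $\Gamma'\setminus\Gamma$ have label $s$. For every $t\in S$, both maps
\[
(\Gamma',\Gamma)\times N(s,t)\xleftarrow{\;\varphi\times\id\;}(N_{\Gamma'}(s),N_\Gamma(s))\times N(s,t)\longrightarrow (N_{\Gamma'}(t),N_\Gamma(t))
\]
induce isomorphisms on relative homology. The right-hand map is the concatenation.
\end{prp}
\begin{proof}
By the five lemma, we may assume that $\Gamma'=\Gamma\cup\{c\}$. Let $w=d^1(c)$. By Proposition \ref{p:Cell} and excision, we need to consider the maps
\[
(\Delta^{k-1},\partial\Delta^{k-1})\times N(s,t)\longleftarrow(\Pi_k,\partial\Pi_k)\times N(w,s)\times N(s,t)\longrightarrow(\Pi_k,\partial\Pi_k)\times N(w,t).
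\]
Since $r(w)=s$, the space $N(w,s)$ is point-like, so the left-hand map is a homology equivalence. The concatenation $N(w,s)\times N(s,t)\to N(w,t)$ is a homology equivalence, because its restriction to $\{\eta_w\}\times N(s,t)$ is one. This settles the right-hand map.
\end{proof}

\begin{prp}\label{p:OneVertex}
There is an $S$--equivalence from $v$ to $s\in S$ if and only if $C(v;s)$ is point-like and $C(v;s')$ is exact for all $s'\neq s$. In particular, such an $s$ exists if and only if $C(v)$ is point-like.
\end{prp}
\begin{proof}
List the labels that occur in $\Lambda(v)$ as $s_1,\dots,s_m$, so that $s_i\leq s_j$ implies $i\leq j$. Let $\Lambda_j$ be the subcomplex of simplices labeled by $s_1,\dots,s_j$, and let $N_j(t)=N_{\Lambda_j}(t)$. Then $N_0(t)=\emptyset$ and $N_m(t)=N(v,t)$. By Proposition \ref{p:Layer}, for $t\in S$,
\begin{equation}\label{e:Layers}
H_*(N_j(t),N_{j-1}(t))\cong H_*\big(C(v;s_j)\otimes C_*(N(s_j,t))\big).
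\end{equation}
This group vanishes if $C(v;s_j)$ is exact or if $s_j\not\leq t$. It equals $H_*(C(v;s_j))$ if $t=s_j$. The same proposition, applied to $\emptyset\subseteq\Lambda_1$, shows:
\begin{itemize}
\item[($*$)] $N_1(s_1)$ is point-like if and only if $\Lambda_1$ is. In this case, prepending any edge path $\eta\in N_1(s_1)$ gives a homology equivalence $N(s_1,t)\to N_1(t)$ for all $t\in S$.
\end{itemize}

Assume that the condition on $C(v)$ holds. Since $\Lambda_1$ is not empty, $H_0(C(v;s_1))\neq 0$. Hence $s=s_1$ and $\Lambda_1$ is point-like. By \eqref{e:Layers}, the inclusion $N_1(t)\subseteq N(v,t)$ is a homology equivalence for all $t\in S$. By ($*$), any edge path $\eta\in N_1(s)$ is an $S$--equivalence.

Conversely, let an edge path $\eta$ from $v$ to $s$ be an $S$--equivalence. Then $s$ is the least element of $S$, so it is the label of the first edge of $\eta$, and $s=s_1$. The space $N(v,s)=N_1(s)$ is point-like, so $\Lambda_1$ is point-like. By ($*$) and the assumption on $\eta$,
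\[
H_*(N(v,t),N_1(t))=0\qquad\text{for all $t\in S$.}
\]
Suppose that $j>1$ is the least index for which $C(v;s_j)$ is not exact, and take $t=s_j$. The groups \eqref{e:Layers} vanish for all indices greater than $1$ other than $j$. Hence $H_*(N(v,t),N_1(t))\cong H_*(C(v;s_j))\neq 0$, a contradiction.

The last statement holds since $R$ is an indecomposable $R$--module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Local}]
For $t\in S$, consider $M_{\{t\}}$. It has finitely many cubes above each vertex. The cubes of $M_{\{t\}}$ that start at $v$ are those with labels $\leq t$, so the labeled link complex of $v$ in $M_{\{t\}}$ is $\bigoplus_{s\leq t}C(v;s)$. By Proposition \ref{p:OneVertex} and downward induction, $S_{\leq t}$ is reflective in $M_{\{t\}}[0]$ if and only if the conditions of the theorem hold for all $v,s\leq t$.

It remains to note that $S$ is reflective in $M[0]$ if and only if all the sets $S_{\leq t}$ are reflective. One implication is obvious. For the other, $\vP(v,r(v))$ is path-connected, so the same path $\eta_v$ works for all $t\geq v$. For $t\not\geq v$, both $\vP(v,t)$ and $\vP(r(v),t)$ are empty.
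\end{proof}

\section{Computing the coarsest component systems}

In all algorithmic statements, $R$ is $\Z$, $\mathbb{Q}$ or $\mathbb{F}_p$, and a pre-cubical set is given by the list of its cubes and face maps.

\begin{thm}\label{t:Algorithm}
Let $K$ be a finite pre-cubical set with no loops.
\begin{enumerate}[\normalfont (a)]
\item The coarsest future $\fH_R$--component system on $|K|$ can be computed in polynomial time. If the number of cubes starting at a vertex is bounded, then the number of operations is linear in the size of $K$. The dual statement holds for past systems.
\item The coarsest total $\fH_R$--component system on $|K|$ can be computed in time polynomial in the size of $\sd K$.
\end{enumerate}
\end{thm}

The bound in (b) is polynomial in the size of $K$ if $\dim K$ is bounded. The same is true for cubical subcomplexes of $\R^n$ with $n$ arbitrary, since there every $k$--cube has $3^k$ distinct faces.

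Until the proof of the theorem, $\fF$ is arbitrary and $K$ is only assumed to be interval-finite. We treat two settings simultaneously. In each of them, $X=|K|$ is the realization of a pre-cubical set $M$, and $X$ is divided into \emph{tiles} $T_v\ni v$, for $v\in M[0]$:
\begin{itemize}
\item[($+$)] $M=K$ and $T_v=V^+_v$;
\item[($\pm$)] $M=\sd K$ and $T_v=U_c$, where $v$ is the center of $c$.
\end{itemize}
For $x\in X$, let $\bar x$ be the vertex of $M$ such that $x\in T_{\bar x}$. A statement holds for \emph{late} $y\in T_t$ if it holds on $(T_t)_{\geq y_0}$ for some $y_0\in T_t$. If $t$ is a vertex of $K$, then it is the final point of $T_t$, and this means that the statement holds for $y=t$.

\subsection*{From vertices to component systems}

\begin{prp}\label{p:Round}
To every d-path $\alpha$ from $x$ to $x'$ one can assign a d-path $\bar\alpha$ from $\bar x$ to $\bar x'$ with the following property. For every $t\in M[0]$ and late $y\in T_t$, the spaces $\vP(x,y)$ and $\vP(\bar x,t)$ are weakly equivalent, and $\alpha$ is a $y$--equivalence if and only if $\bar\alpha$ is a $t$--equivalence.
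\end{prp}
\begin{proof}
A non-decreasing continuous surjection $h:[0,1]\to[0,1]$ acts on $X$ coordinatewise, by a d-map. Let $\bar\alpha=h\circ\alpha$, where $h$ sends all coordinates of $x$ and $x'$ to $1$ in setting ($+$), and to $\frac12$ in setting ($\pm$). Such functions form a convex set, so the homotopy class of $\bar\alpha$ does not depend on $h$.

We claim that, for late $y$, one can choose $h$ so that $h(y)=t$ and the induced map $h_*:\vP(x,y)\to\vP(\bar x,t)$ is a weak equivalence, and likewise for $x'$. This suffices, since $h_*\circ\vP(\alpha,y)=\vP(\bar\alpha,t)\circ h_*$.

In setting ($+$), take $y=t$, and let $\gamma$ be the straight path from $x$ to $\bar x$. The map $\vP(\gamma,t)$ is a weak equivalence by (Z1). Since $h\circ\gamma$ is constant, $h_*\circ\vP(\gamma,t)$ is homotopic to the self-map $h_*$ of $\vP(\bar x,t)$. The latter is homotopic to the identity, by deforming $h$ linearly.

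In setting ($\pm$), choose $\theta\in(0,1)$ greater than all coordinates of $x$ and $x'$. Let $y$ have all coordinates at least $\theta$. Choose $h$ that sends $\theta$ and the coordinates of $x,x',y$ to $\frac12$. Let $x_\theta$ and $y_\theta$ be the points of the tiles of $x$ and $y$ with all coordinates equal to $\theta$. Let $\gamma$ and $\delta$ be the straight paths from $x$ to $x_\theta$ and from $y_\theta$ to $y$. By (Z2), $\vP(\gamma,\delta)$ is a homotopy equivalence. Its composition with $h_*$ is homotopic to $h_*:\vP(x_\theta,y_\theta)\to\vP(\bar x,t)$. This map is homotopic to a homeomorphism, by deforming $h$ linearly to an increasing bijection that sends $\theta$ to $\frac12$.
\end{proof}

\begin{prp}\label{p:System}
If $S$ is reflective in $M[0]$, then the sets
\[
A_s=\bigcup_{r(v)=s}T_v,\qquad s\in S,
\]
form a stable future component system. Furthermore, $(A_s)_{\geq y}=(T_s)_{\geq y}$ for $y\in T_s$.
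\end{prp}
\begin{proof}
By Proposition \ref{p:Round}, the map $x\mapsto\bar x$ is monotone, and so is $x\mapsto r(\bar x)$. This gives d-convexity and the last statement. Every point of $A_s$ is below all late points of $T_s$, so $A_s$ is future connected.

Let $\alpha$ be a d-path in $A_s$ that starts at $x$, and let $t\in S$. By Proposition \ref{p:Refl}.(c), $\bar\alpha$ is a $t$--equivalence. Hence $\vP(\alpha,y)\in\fF$ for late $y\in T_t$. By (Z1), $\vP(x,\beta)\in\fF$ for all d-paths $\beta$ in $(T_t)_{\geq y}$, if $y$ is late. The map $\vP(\alpha,\beta)$ is homotopic to $\vP(x,\beta)\circ\vP(\alpha,\beta(0))$, so late points of $T_t$ stabilize $\alpha$ in $A_t$. Finally, for late $y\in T_s$, the space $\vP(x,y)\simeq\vP(\bar x,s)$ is $\fF$--contractible.
\end{proof}

\subsection*{The greedy set}
Fix a set $Z\subseteq K[0]$ and an equivalence relation $Q$ on $M[0]$. We also regard $Q$ as a partition of $X$ into unions of tiles. A future system is \emph{admissible} if it refines $Q$ and every $z\in Z$ is the final point of its component.

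Assume that only finitely many cubes of $M_Z$ lie above each vertex. We define \emph{the greedy set} $G\subseteq M_Z[0]$ by downward induction. A vertex $v$ is left out of $G$ exactly when
\begin{equation}\label{e:Greedy}
\text{$v\notin Z$, and there is a $G_{>v}$--equivalence from $v$ to some $s\in G_{>v}$ that is $Q$--equivalent to $v$.}
\end{equation}
Then $G$ contains $Z$, it is reflective in $M_Z[0]$, and each $v$ is $Q$--equivalent to $r(v)$. For $\fF=\fH_R$, Proposition \ref{p:OneVertex} applied to $M_Z$ decides \eqref{e:Greedy} from the labeled link of $v$.

\begin{prp}\label{p:Forcing}
Let $\cE$ be a set of d-paths, each of which joins two $Q$--equivalent vertices of $M$. Call a vertex $t$ \emph{good} if all paths in $\cE$ are $t$--equivalences. Assume that the vertices of $Z$ are good, and so is every vertex of $M_Z$ at which no non-constant path of $\cE$ starts. Then all vertices of $G$ are good.
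\end{prp}
\begin{proof}
Let $s\in G\setminus Z$ and assume inductively that all vertices of $G_{>s}$ are good. If $s$ is not good, then some $\alpha\in\cE$ leads from $s$ to a vertex $w>s$. Choose $z\in Z$ above $s$. Since $\alpha$ is a $z$--equivalence, $w\leq z$, so $w\in M_Z$. Now $\alpha*\eta_w$ is a $G_{>s}$--equivalence from $s$ to $r(w)$, and $r(w)$ is $Q$--equivalent to $s$. By \eqref{e:Greedy}, $s\notin G$, a contradiction.
\end{proof}

\begin{prp}\label{p:Coarsest}
Let $\cA$ be an admissible future system. If $x,x'$ lie in the same component of $\cA$ and $\bar x\in M_Z$, then $\bar x'\in M_Z$ and $r(\bar x)=r(\bar x')$.
\end{prp}
\begin{proof}
We apply Proposition \ref{p:Forcing} to the set $\cE$ of all $\bar\alpha$, where $\alpha$ is a d-path inside a component of $\cA$. Every $z\in Z$ is final both in its component and in its tile, so it is good by Proposition \ref{p:Round}.

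Assume that no non-constant path of $\cE$ starts at $t$, and let $\bar\alpha\in\cE$. Choose $y\in T_t$ such that the conclusion of Proposition \ref{p:Round} holds on $(T_t)_{\geq y}$. Let $B\in\cA$ contain $y$. Some $y'\in B_{\geq y}$ stabilizes $\alpha$ in $B$. A d-path $\beta$ from $y$ to $y'$ lies in $B$, so $\bar\beta$ is constant and $y'\in T_t$. Since $\alpha$ is a $y'$--equivalence, $\bar\alpha$ is a $t$--equivalence. Thus $t$ is good.

Therefore all vertices of $G$ are good. In particular, both ends of a path in $\cE$ lie below the same elements of $G$. As $x$ and $x'$ have a common upper bound in their component, the same is true of $\bar x$ and $\bar x'$. The conclusion follows.
\end{proof}

\begin{cor}\label{c:Greedy}
Let $K$ be finite and let $Z$ be the set of its maximal vertices. For every $\fF$, the system associated with $G$ by Proposition \ref{p:System} is the coarsest future system that refines $Q$.
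\end{cor}
\begin{proof}
We have $M_Z=M$, and a maximal point is final in every future connected set that contains it. Apply Proposition \ref{p:Coarsest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Algorithm}]
(a): Use Corollary \ref{c:Greedy} in setting ($+$), with $Q$ having a single class. Visit the vertices in a decreasing order and, at each $v$, compute the homology of $C(v)$. If it is that of a point, let $r(v)$ be the label that carries it; otherwise, let $r(v)=v$. Each cube occurs in at most one link. Homology can be computed in polynomial time (see \cite{KB} for $R=\Z$), and in constant time for links of bounded size.

(b): We work in setting ($\pm$), whose tiles are the same for $K$ and for its opposite. Let $Q_0$ have a single class. Let $Q_{i+1}$ be the coarsest future system that refines $Q_i$ if $i$ is even, and the coarsest such past system if $i$ is odd. Each step takes polynomial time, by Corollary \ref{c:Greedy} and Proposition \ref{p:OneVertex}. By induction, every total system refines all the $Q_i$. These are partitions of the finite set $M[0]$, so $Q_{i+1}=Q_i$ for some $1\leq i\leq|M[0]|$. Then $Q_i$ is both a future and a past system.

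Let $A,B$ be components of $Q_i$. Let $a$ be the least vertex of $M$ in $A$, and $b$ the greatest one in $B$. By Proposition \ref{p:System}, $A_{\leq a}=(T_a)_{\leq a}$ and $B_{\geq b}=(T_b)_{\geq b}$. All coordinates of $a$ and $b$ equal $\frac12$, so (Z2) shows that $a$ and $b$ stabilize each other. Hence $Q_i$ is total, and it is the coarsest total system.
\end{proof}

\section{Pre-cubical sets with loops}

In this section $K$ is an arbitrary finite pre-cubical set. Its \emph{length covering} $\tK$ \cite{R2} is defined by
\[
\tK[n]=K[n]\times\Z,\qquad d^\varepsilon_i(c,k)=(d^\varepsilon_i(c),k+\varepsilon).
\]
It is interval-finite. Let $\tau(c,k)=(c,k+1)$ be the deck transformation. The preimage of a subset $S\subseteq|K|$ in $|\tK|$ is denoted by $\tilde S$.

\emph{A marking} of $K$ consists of sets $I,Z\subseteq K[0]$ such that every vertex is reachable from $I$ and can reach $Z$. For instance, if $K$ is strongly connected, then a single base point can serve as both $I$ and $Z$. A future system on $|\tK|$ is \emph{marked} if every point of $\tilde Z$ is final in its component. A past system is marked if every point of $\tilde I$ is initial in its component. A total system is marked if both conditions hold. Only $Z$ is needed for future systems.

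\begin{thm}\label{t:Loops}
Let $K$ be a finite pre-cubical set with a marking. For every $\fF$, there are coarsest marked future, past and total component systems on $|\tK|$. They are invariant under $\tau$ and have finitely many orbits of components. For $\fF=\fH_R$, the future and the past one can be computed in time polynomial in the size of $K$, and the total one in time polynomial in the size of $\sd K$.
\end{thm}

The greedy construction cannot be applied directly, since there is no last vertex to start from. We will start from a horizon and move it to infinity.

Let $M$ be $\tK$ or $\sd\tK$, as in settings ($+$) and ($\pm$). Define \emph{the height} $\lambda:M[0]\to\Z$ by $\lambda(v,k)=k$ in the first case. In the second case, the center of $(c,k)$ has height $2k+\dim c$. Every edge raises the height by $1$. Fix a $\tau$--invariant equivalence relation $Q$ on $M[0]$. For $j\geq 0$ let
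\[
Z_j=\tau^j\{z\in\tilde Z\;|\;\lambda(z)\leq 0\},\qquad M_j=M_{Z_j}.
\]
Let $G_j\subseteq M_j[0]$ be the greedy set for $Z_j$ and $Q$, and let $r_j$ be its reflection. Every vertex belongs to $M_j$ for large $j$, and $r_{j+1}\circ\tau=\tau\circ r_j$.

\begin{prp}\label{p:Limit}
We have $G_j\subseteq G_{j+1}$. The set $S=\bigcup_j G_j$ is $\tau$--invariant and reflective in $M[0]$. The associated system is the coarsest marked future system that refines $Q$.
\end{prp}
\begin{proof}
Apply Proposition \ref{p:Forcing} to $Z_j$ and to the set $\cE$ of the paths $\eta_v$ from $v$ to $r_{j+1}(v)$, for $v\in M_{j+1}[0]$. Its assumptions hold, since all vertices of $G_{j+1}$ are good. Thus every $s\in G_j$ is good. In particular, $\eta_s$ is an $s$--equivalence, so $r_{j+1}(s)\leq s$ and $s\in G_{j+1}$.

It follows that $v\leq r_{j+1}(v)\leq r_j(v)$, so $r_j(v)$ is equal to some $r(v)$ for all large $j$. By Proposition \ref{p:Refl}.(c), any d-path from $v$ to $r(v)$ is a $G_j$--equivalence for all large $j$. Hence $S$ is reflective. It is $\tau$--invariant, since $\tau G_j=G_{j+1}$. The associated system is marked and refines $Q$. It is the coarsest such system by Proposition \ref{p:Coarsest}, applied to all $Z_j$.
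\end{proof}

\begin{prp}\label{p:Effective}
Let $\fF=\fH_R$, let $n=\dim K\geq 1$, and let $m$ be the number of $\tau$--orbits in $M[0]$. Then $r(v)=r_0(v)$ for every vertex $v$ of height at most $-m-nm^2$.
\end{prp}
\begin{proof}
Every vertex is joined to $\tilde Z$ by a path with fewer than $m$ edges. Hence a vertex $v$ of height at most $-m$ lies in $M_0$, and
\begin{equation}\label{e:Excess}
0\leq\lambda(r_0(v))-\lambda(v)<m.
\end{equation}
For such $v$ we have $r_0(\tau^{-1}v)=\tau^{-1}r_1(v)\leq\tau^{-1}r_0(v)$. Call $v$ \emph{irregular} if this inequality is strict. In that case the difference in \eqref{e:Excess} is smaller at $\tau^{-1}v$ than at $v$. So there are fewer than $m$ irregular vertices in each orbit, and fewer than $m^2$ in total. Therefore, for some $h\geq-m-nm^2$, the heights $h+1,\dots,h+n$ are at most $-m$ and contain no irregular vertex.

Let $\lambda(v)=h$. The final vertices of the cubes in $\Lambda(v)$ have heights between $h+1$ and $h+n$. Hence $\Lambda(v)$ and $\Lambda(\tau^{-1}v)$ lie in $M_0$, and $\tau^{-1}$ maps one onto the other, together with the labels. Also, $v\in Z_0$ if and only if $\tau^{-1}v\in Z_0$. By Proposition \ref{p:OneVertex}, the rule \eqref{e:Greedy} gives corresponding results at $v$ and at $\tau^{-1}v$, so $v$ is not irregular.

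By induction, no vertex of height at most $h$ is irregular. For such a vertex, $r_j(v)=\tau^jr_0(\tau^{-j}v)=r_0(v)$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Loops}]
For future systems, use Proposition \ref{p:Limit} in setting ($+$), with $Q$ having a single class. There are at most $m$ orbits of components. By Proposition \ref{p:Effective}, to compute $r$ on all orbits it is enough to run the greedy algorithm on $O(nm^2)$ consecutive heights of $M_0$. This takes polynomial time. Past systems are dual.

For total systems, alternate between future and past in setting ($\pm$), as in the proof of Theorem \ref{t:Algorithm}.(b). By Proposition \ref{p:Limit}, all the $Q_i$ are $\tau$--invariant, and every marked total system refines them.

For odd $i$, let $r^{(i)}(v)$ be the greatest vertex in the $Q_i$--class of $v$. Then $r^{(i+2)}(v)\leq r^{(i)}(v)$, with equality for all $v$ only if $Q_{i+2}=Q_i$. The sum of the numbers $\lambda(r^{(i)}(v))-\lambda(v)$ over a set of orbit representatives is non-negative and smaller than $m^2$. So the sequence becomes constant after $O(m^2)$ steps, and for $\fH_R$ each step takes polynomial time. The limit is a total system, by the same argument as before.
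\end{proof}

The length covering depends on the cubical structure. The next statement shows that the resulting future components do not.

\begin{cor}\label{c:Least}
Let $\fF$ be $\fF_0$, $\fH_R$ or $\fF_\infty$. Assume that every vertex of $K$ can reach $Z\subseteq K[0]$. Among the subsets of $|K|$ that contain $Z$ and are reflective in $|K|$, there is a least one, $S$. It consists of vertices, and for $\fH_R$ it can be computed in polynomial time.
\end{cor}
\begin{proof}
For lifts $\tilde x,\tilde y$ of points $x,y\in|K|$ we have $\vP(x,y)\cong\coprod_k\vP(\tilde x,\tau^k\tilde y)$. For our classes $\fF$, a disjoint union of maps is an equivalence if and only if each of the maps is. Hence a subset is reflective in $|K|$ if and only if its preimage is reflective in $|\tK|$.

Let $\tilde S$ be the set of final points of the coarsest marked future system. It is reflective in $|\tK|$, since paths inside components are $\tilde S$--equivalences. Let $S'\supseteq Z$ be another reflective subset of $|K|$, and let $r'$ be the reflection onto $\tilde S'$. By Proposition \ref{p:Refl}, the fibers of $r'$ form a marked future system, so they refine the coarsest one. For $s\in\tilde S$, the point $r'(s)\geq s$ thus lies in the component whose final point is $s$. Hence $s=r'(s)\in\tilde S'$.
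\end{proof}

Let $L$ be a monoidal functor on spaces that sends $\fF$ to isomorphisms. We define \emph{the stable future component category} of $(|K|,Z)$ to have the objects $S$, the morphism objects $L(\vP(s,t))$, and the composition induced by concatenation. By Corollary \ref{c:Least}, it has finitely many objects and depends only on the d-space $|K|$ and its subset $Z$. If $K$ has no loops and $Z$ is the set of maximal vertices, this is the category defined in \cite[Section 6]{Z}.

\begin{rem}\label{r:Marks}
The marking cannot be omitted. Every point of the directed circle is a reflective subset, so there is no least one. The d-space with no coarsest system in \cite[Remark 4.11]{Z} is the length covering of the torus made of one square.
\end{rem}

\section{Other equivalence systems}

In this section we show to what extent Theorem \ref{t:Algorithm} depends on the choice of $\fF$. By \emph{the component problem} we mean the following question: given a finite pre-cubical set with no loops and two of its vertices, do they lie in the same component of the coarsest future system?

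\begin{thm}\label{t:Other}\leavevmode
\begin{enumerate}[\normalfont (a)]
\item Let $K$ be finite with no loops. If $\dim K\leq 2$, or if $K$ is a cubical subcomplex of $\R^4$, then the coarsest future, past and total systems are the same for $\fF_\infty$ as for $\fH_R$.
\item The component problem for $\fF_0$ is PSPACE-complete, already in dimension $2$.
\item The component problem for $\fF_\infty$ is undecidable, already in dimension $3$.
\end{enumerate}
\end{thm}

If all path spaces between vertices of $M$ have contractible components, then the greedy set does not depend on $\fF$, so the algorithms for $\fH_R$ apply to every $\fF$. This is the case in dimension $1$, and also for programs synchronized by mutexes only \cite{R1}.

The proofs of (a) and (c) use the following complement to Proposition \ref{p:Cell}.

\begin{prp}\label{p:Expansion}
Let $\Gamma\subseteq\Gamma'=\Gamma\cup\{c',c\}$ be subcomplexes of $\Lambda(v)$, where $c'$ occurs exactly once among the facets of $c$. Assume that the edge of $c$ from $d^1(c')$ to $d^1(c)$ is a $t$--equivalence for $\fF_\infty$. Then $N_\Gamma(t)\subseteq N_{\Gamma'}(t)$ is a weak equivalence.
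\end{prp}
\begin{proof}
Let $k=\dim c$ and $Y=N(d^1(c),t)$. The partitions that refine $(A,\{i\})$, where $c'=d^0_i(c)$, span a facet $\Pi_{k-1}$ of $\Pi_k$. Let $H$ be $\partial\Pi_k$ with the interior of this facet removed. It is contractible, and $H\times Y$ is mapped into $N_\Gamma(t)$. By Proposition \ref{p:Cell} for $c'$ and the gluing lemma, the map
\[
N_\Gamma(t)\cup_{H\times Y}(\partial\Pi_k\times Y)=N_\Gamma(t)\cup_{\partial\Pi_{k-1}\times Y}(\Pi_{k-1}\times Y)\longrightarrow N_{\Gamma\cup\{c'\}}(t)
\]
is a weak equivalence. Attach $\Pi_k\times Y$ to both sides. We obtain a weak equivalence from $N_\Gamma(t)\cup_{H\times Y}(\Pi_k\times Y)$ to $N_{\Gamma'}(t)$, and its source deformation retracts onto $N_\Gamma(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Other}.(a)]
In both settings, every link is a graph or a subcomplex of $\Delta^3$. We claim that if $\Gamma'$ is such a complex, $\emptyset\neq\Gamma\subsetneq\Gamma'$ and $H_*(\Gamma',\Gamma)=0$, then $\Gamma'$ admits an elementary collapse inside $D=\Gamma'\setminus\Gamma$.

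If $D$ contains the $3$--simplex, then it contains one of its facets, which is free. Otherwise, if $D$ contains triangles, then some edge of $D$ lies in exactly one of them; if not, these triangles, oriented as in $\partial\Delta^3$, would form a non-zero relative cycle. In the remaining case $\Gamma'/\Gamma$ is a tree, and we collapse a leaf. This proves the claim, and by iteration $\Gamma'$ collapses onto $\Gamma$.

Now we show by downward induction that the greedy sets for $\fH_R$ and $\fF_\infty$ coincide. It is enough to check that if $C(v)$ is point-like, with homology carried by the label $s$, then $v$ admits a $G_{>v}$--equivalence to $s$ for $\fF_\infty$. Choose an edge $e$ at $v$ with label $s$. Apply the claim to the filtration $\{e\}\subseteq\Lambda_1\subseteq\dots\subseteq\Lambda_m$ from the proof of Proposition \ref{p:OneVertex}. It shows that $\Lambda(v)$ is built from $\{e\}$ by adding pairs $(c',c)$ with equal labels. By Propositions \ref{p:Refl}.(c) and \ref{p:Expansion}, the inclusion $N(d^1(e),t)=N_{\{e\}}(t)\subseteq N(v,t)$ is a weak equivalence for all $t\in G_{>v}$. Thus $e*\eta_{d^1(e)}$ is the required path.

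The coarsest systems are obtained from greedy sets in a way that does not depend on $\fF$, so they coincide too.
\end{proof}

\subsection*{Path components}
Bonsma \cite[Theorem 3]{Bo} proved that the following problem is PSPACE-complete. Given two shortest paths $p,q$ from $s$ to $t$ in a graph, can $p$ be turned into $q$ through shortest paths, changing one vertex at a time?

\begin{proof}[Proof of Theorem \ref{t:Other}.(b)]
Edge paths have polynomial length, so homotopy of edge paths is decidable in polynomial space, by Savitch's theorem. Condition \eqref{e:Greedy} for $\fF_0$ only adds a bounded number of quantifiers over vertices and edge paths. By Corollary \ref{c:Greedy}, the component problem is in PSPACE.

Take an instance of Bonsma's problem, with $p=(p_0,\dots,p_m)$, $q=(q_0,\dots,q_m)$ and $m\geq 2$. Let $K_0$ consist of the vertices and edges that lie on shortest paths from $s$ to $t$, directed towards $t$, and of one square for each pair of paths of length $2$ with common ends. The question is whether $p$ and $q$ are homotopic in $K_0$.

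We build $K$ from $K_0$ in three steps.
\begin{itemize}
\item Attach a new edge path $t=t_0\to t_1\to\dots\to t_{m+1}=b$, called the tail.
\item Attach the grid $[0,m+1]^2$. For $i\geq 2$, identify $(i,0)$ with $p_{i-1}$ and $(0,i)$ with $q_{i-1}$. For $j\geq 0$, identify both $(m+1,j)$ and $(j,m+1)$ with $t_j$. Identify the edges between these vertices accordingly. Write $v=(0,0)$, $u=(1,0)$ and $u'=(0,1)$.
\item Add an edge $e:v\to s$ and two squares, which make $v\to s\to p_1$ homotopic to $v\to u\to p_1$, and $v\to s\to q_1$ homotopic to $v\to u'\to q_1$.
\end{itemize}
Clearly $K$ has no loops and has dimension $2$. We show that $v$ and $s$ lie in the same component if and only if $p$ and $q$ are homotopic in $K_0$.

Define a retraction $\rho$ of the edge paths of $K$ onto those of $K_0$. Put $\rho(v)=s$, $\rho(u)=p_1$, $\rho(u')=q_1$, and $\rho(i,j)=t$ for $i,j\geq 1$. The edges $v\to u$ and $v\to u'$ go to the first edges of $p$ and $q$. For $i\geq 1$, the edge $(i,0)\to(i,1)$ goes to the final part of $p$ that starts at $\rho(i,0)$, and $(0,i)\to(1,i)$ goes to the corresponding part of $q$. All other new edges go to constant paths. Then $\rho$ respects every square, except possibly the grid square at $v$, whose two sides go to $p$ and $q$.

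Assume that $p$ and $q$ are not homotopic. Extend them by the tail to paths from $s$ to $b$. These are still not homotopic, as $\rho$ shows, since no path from $s$ visits $v$. After prepending $e$ they become homotopic across the grid. So $e$ is not a $b$--equivalence. Since $b$ is maximal, it is final in its component, and $e$ cannot lie inside a component. By d-convexity, $v$ and $s$ are separated.

Assume that $p$ and $q$ are homotopic, so that $\rho$ preserves homotopy. Let $S=(K_0[0]\setminus\{t\})\cup\{b\}$. If $\rho(x)=t$, then $b$ is the only element of $S$ above $x$, and all paths from $x$ to $b$ are homotopic inside the grid. Let $\eta_x$ be one of them. For other vertices $x$, let $\eta_x$ be the constant path or the edge from $x$ to $\rho(x)$.

Consider an edge path from such an $x$ to $y\in S$. Once it reaches a vertex $(i,j)$ with $i,j\geq 1$, it stays in the grid and ends at $b$. This part can be pushed across the grid onto $p$ or $q$ followed by the tail. Using the two additional squares, we see that the path is homotopic to $\eta_x$ followed by a path in $K_0$ and, if $y=b$, by the tail. So $\rho$ is a bijection from $\pi_0\vP(x,y)$ onto the set of homotopy classes of paths from $\rho(x)$ to $\rho(y)$ in $K_0$. As $\rho(\eta_x)$ is constant, $\eta_x$ is an $S$--equivalence. Thus $S$ is reflective and $r(v)=s$. By Proposition \ref{p:System}, $v$ and $s$ lie in one component of some future system, hence of the coarsest one.
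\end{proof}

\subsection*{Homotopy types}
We use the Novikov--Boone theorem \cite[Chapter 12]{Ro}, which provides a finitely presented group $\pi$ with unsolvable word problem, and a variant of the Adian--Rabin construction.

\begin{proof}[Proof of Theorem \ref{t:Other}.(c)]
Let $A$ be the barycentric subdivision of a finite connected $2$--dimensional simplicial complex with fundamental group $\pi$. Give color $1$ to the centers of triangles, color $2$ to the centers of edges, and color $3$ to the original vertices. Represent a given $g\in\pi$ by a closed edge path of length $m\geq 3$ in the original complex.

Triangulate the presentation complex of $\langle x,y\;|\;xyx^{-1}=y^2\rangle$ so that the loop $x$ has $m$ edges. Let $B$ be its barycentric subdivision, colored in the same way, and let $\Gamma\subseteq B$ be the loop $x$. Then $\Gamma$ uses only colors $2$ and $3$, and $g$ is represented by a color-preserving simplicial map $f:\Gamma\to A$.

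The space $A\cup_fB$ is obtained from $A$ by attaching a $1$--cell $y$ and a $2$--cell along $gyg^{-1}y^{-2}$. If $g=1$, these cells cancel. If $g\neq 1$, then $\pi_1(A\cup_fB)$ is the amalgam of $\pi$ and a group $H$ over $\langle g\rangle=\langle x\rangle$. Here $H=\langle x,y\;|\;xyx^{-1}=y^2\rangle$ if $g$ has infinite order, and $H=\Z/(2^k-1)\rtimes\Z/k$ if $g$ has order $k\geq 2$. In both cases $H\neq\langle x\rangle$, so $\pi$ is a proper subgroup of the amalgam. Therefore
\begin{equation}\label{e:Word}
A\subseteq A\cup_fB\ \text{ is a weak equivalence}\iff g=1.
\end{equation}

Let $J$ be the cubical box $[0,2]\times[0,1]\times[0,1]$, with final vertex $b$. For a colored complex $Y$ and $o\in\{(0,0,0),(1,0,0)\}$, we can attach to $J$ \emph{the cone on $Y$ over $o$}. It has a cube $[\sigma]$ for each simplex $\sigma$ of $Y$, including a new vertex $[\emptyset]$. The coordinates of $[\sigma]$ are the colors of $\sigma$, and its lower faces are given by the faces of $\sigma$. Its upper faces are those of the cube of $J$ that starts at $o$ and has these colors as directions.

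Let $D=B\cup(p*\Gamma)$, where $p$ is a new vertex of color $1$. Attach to $J$ the cone on $A$ over $(1,0,0)$, with vertex $a$, and the cone on $D$ over $(0,0,0)$, with vertex $v$. Make one change: for $\sigma$ empty or in $\Gamma$, let $d^1_1[p\cup\sigma]$ be the cube $[f(\sigma)]$ of the first cone. The pre-cubical relations hold, since $f$ is simplicial, all face maps commute with the projection onto $J$, and all other upper faces lie in $J$. We obtain a $3$--dimensional pre-cubical set $K$ with no loops, in which $\Lambda(a)=A$ and $\Lambda(v)=D$.

For every vertex $w\in J$, the space $N(w,b)$ is contractible. So $b$ is the only vertex of $J$ in the greedy set. Moreover, by Proposition \ref{p:Cell} and the gluing lemma, the maps
\[
\varphi:N(a,b)\to A,\qquad \varphi:N_B(b)\to B,\qquad \varphi:N_\Gamma(b)\to\Gamma
\]
are weak equivalences, where the last two are taken at $v$. Since $A$ is not contractible, $a$ belongs to the greedy set. The only chain from $v$ to $a$ is the edge $[p]$. By Corollary \ref{c:Greedy}, $v$ and $a$ lie in the same component if and only if the inclusion $N(a,b)=N_{\{p\}}(b)\subseteq N(v,b)$ is a weak equivalence.

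Define $\psi:N_{p*\Gamma}(b)\to A$ as follows. A chain that starts with $[\sigma]$ or with $[p\cup\sigma]$, for $\emptyset\neq\sigma\in\Gamma$, goes to the simplex $f(\sigma)$. A chain that starts with $[p],[\sigma']$ goes to $\sigma'$. Refining a chain replaces its image by a face, so $\psi$ is well-defined. It restricts to $\varphi$ on $N(a,b)$ and to $f\circ\varphi$ on $N_\Gamma(b)$.

The complex $p*\Gamma$ is built from $\{p\}$ by adding the pairs $(\sigma,p\cup\sigma)$, whose final vertices lie in $J$. By Proposition \ref{p:Expansion}, $N(a,b)\subseteq N_{p*\Gamma}(b)$ is a weak equivalence, and hence so is $\psi$. By the gluing lemma, $\psi$ and $\varphi$ define a weak equivalence
\[
N(v,b)=N_{p*\Gamma}(b)\cup_{N_\Gamma(b)}N_B(b)\longrightarrow A\cup_fB,
\]
which extends $\varphi:N(a,b)\to A$. By \eqref{e:Word}, $v$ and $a$ lie in the same component if and only if $g=1$. The construction of $K$ from a word representing $g$ is effective.
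\end{proof}

\section{Examples and final remarks}

\subsection*{Two examples}

\begin{exa}
Let $K$ be the boundary of the $n$--cube, $n\geq 2$, and let $\fF=\fH_R$. Every vertex other than the initial and the final one has a simplex as its link, and by induction all its labels are equal to the final vertex. The link of the initial vertex is $S^{n-2}$, so this vertex fails the test. Hence there are two future components. In \cite[Section 7]{Z}, the corresponding result is derived from a calculation of the path spaces.
\end{exa}

\begin{exa}
Consider two processes, each running around a cycle of $m\geq 3$ steps, which may not perform their second steps at the same time. The state space $K$ is the torus with vertex set $(\Z/m)^2$, with the open square that starts at $(1,1)$ removed. Let $Z=\{(0,0)\}$ and $\fF=\fH_R$. We claim that the least reflective set is $S=\{0,1\}^2$.

The least element of $\tilde S$ above a vertex of $\tK$ is obtained by advancing each coordinate outside $\{0,1\}$ to the next $0$. At a vertex with such a coordinate, the link consists of a square and two edges, and the square has the same label as the edge in the other direction. By Theorem \ref{t:Local}, $S$ is reflective.

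The vertex $(1,1)$ belongs to every reflective set, since its link is disconnected. At $(0,1)$ the link is contractible, but its two edges have incomparable labels, lying over $(1,1)$ and $(0,0)$. So this vertex cannot be removed, and neither can $(1,0)$. Thus the component category has four objects, for every $m$.
\end{exa}

\subsection*{Morphism objects}
The complexes $C(s;s')$ at the vertices that fail the test also carry information. Let $K$ be finite with no loops, let $R$ be a field, and let $S$ be reflective in $K[0]$. For $s,t\in S$, let $p_{s,t}$ and $b_{s,t}$ be the Poincar\'e polynomials of $\vP(s,t)$ and $C(s;t)$. Formula \eqref{e:Layers} and induction give the Morse inequalities
\[
p_{s,t}\leq\sum_{s=s_0<s_1<\dots<s_l=t}b_{s_0,s_1}\,b_{s_1,s_2}\cdots b_{s_{l-1},s_l}.
\]
They hold coefficientwise, with equality of the values at $-1$. The right-hand side can be computed in polynomial time.

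\subsection*{Functoriality}
It is asked in \cite{Z} whether d-maps induce functors between stable component categories in a functorial way. This is impossible already on objects, for every $\fF$.

Let $V_k$ consist of $k$ edges leaving a common vertex. Its coarsest future system is also total. It has one component for $k=1$, and $k+1$ components for $k\geq 2$. Suppose that a functor $\Phi$ assigns to each $V_k$ a set of this cardinality.

There are three inclusions $i_j:V_2\to V_3$, with retractions $\rho_j$ that collapse the remaining edge. For $j\neq l$, the map $\rho_j\circ i_l$ factors through $V_1$, so $\Phi(\rho_j\circ i_l)$ is constant. Hence the images of the maps $\Phi(i_j)$ are three sets of cardinality $3$, any two of which share at most one element. Their union has at least six elements, while $\Phi(V_3)$ has four. The opposite d-spaces settle the past version.

\subsection*{Future work}
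\begin{itemize}
\item Our algorithms are polynomial in the size of the state space, which may be exponential in the size of the program. For which programs can the greedy set be found in time polynomial in its own size and in that of the program?
\item Parts (b) and (c) of Theorem \ref{t:Other} concern future systems and, dually, past systems. We do not know whether the same lower bounds hold for total systems.
\item What is the least $n$, if any, for which the $\fF_\infty$--components and the $\fH_\Z$--components of a cubical subcomplex of $\R^n$ can differ? By Theorem \ref{t:Other}.(a), $n\geq 5$.
\end{itemize}

\end{document}
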